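\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ess}{Ess}

\title{The density of expected persistence diagrams for non-smooth and fractal samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chazal and Divol proved that the expected persistence diagram of a random point cloud has a density when the cloud has a density on a compact real analytic manifold and the filtration is subanalytic and non-degenerate. We extend their theorem to arbitrary measure spaces, and then give geometric conditions under which it applies to the \v Cech and Rips filtrations in $\R^d$. First, let the sampling measure be rectifiable, or just a superposition of curves, and give no mass to hyperplanes. We show that all the expected diagrams have a density, with one exception: round spheres of positive mass may create a singular part in the \v Cech diagram of degree $d-1$, whose mass we compute exactly. Second, we show that dimension alone forces a density. For the \v Cech filtration and $d\geq3$, dimension larger than $d-1$ is enough, and this threshold is optimal. For measures in general position it drops to at most $d/2+1$, and to at most $2$ in degree $d-1$.
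\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a point cloud $x=(x_1,\dots,x_n)$ through an increasing family of simplicial complexes $\KK(x)=(\KK(x,r))_r$, most often the \v Cech or the Rips filtration. The scales at which $s$-dimensional homology classes appear and disappear form the persistence diagram $D_s[\KK(x)]$. Once the classes that never die are left out, it is a finite sum of Dirac masses on
\[
\Delta=\{(r_1,r_2)\in\R^2:\ r_1<r_2\}.
\]
For a random cloud $\X$, the measure $E[D_s[\KK(\X)]]$ determines the mean of every statistic that is linear in the diagram, such as the persistence images of \cite{Ada17}.

The basic result on this measure is due to Chazal and Divol \cite[Theorems 3.1 and 3.3]{CD}. They show that it has a Lebesgue density if $\X$ has a density on $M^n$, where $M$ is a compact connected real analytic manifold, and if the entrance times of the simplices are subanalytic functions subject to non-degeneracy assumptions. Later work builds on this theorem. Wu, Kim and Rinaldo \cite{WKR} bound the density for Rips filtrations and estimate it in sup norm. Han, Kim and Kim \cite{HKK} use it for two-sample testing. Mironenko, Burnaev and Barannikov \cite{MBB} adapt the subanalytic proof to cross-persistence. To our knowledge, the assumption on the sampling space has not been weakened.

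This leaves out many natural models: smooth manifolds that are not analytic, shapes with corners, and fractal measures, for which persistent homology is used as an estimator of dimension \cite{Ada18,Sch18}. Even on analytic manifolds the picture is incomplete. For the \v Cech and Rips filtrations, non-degeneracy is checked in \cite{CD} when $M$ is a Euclidean space, and for the \v Cech filtration it fails on a round sphere.

\paragraph*{Contributions of the paper.}
Theorem \ref{thm:general} gives a criterion for the existence of a density on an arbitrary measure space. It contains the two theorems of Chazal and Divol, and shows that neither compactness nor analyticity is needed (Corollary \ref{cor:diff}). The criterion is elementary. Our main results verify it for the two classical filtrations, when $\X$ has a density with respect to $\mu^{\otimes n}$ for a possibly singular measure $\mu$ on $\R^d$.
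\begin{itemize}
\item Suppose that $\mu$ has a tangent field (for instance, $\mu$ is rectifiable of any positive dimension) and gives no mass to hyperplanes. Theorem \ref{thm:tangent} shows that Rips diagrams always have a density. For \v Cech diagrams it gives a necessary and sufficient condition, and a formula for the mass of the singular part.
\item Theorem \ref{thm:dim} requires no tangent structure. If $d\geq 3$ and $\mu$ vanishes on sets of Hausdorff dimension at most $d-1$, then both filtrations have a density in every degree. For the \v Cech filtration, $d-1$ cannot be lowered. If hyperplanes and spheres have no mass, it can be replaced by $d/2+1$, and by $2$ in degree $d-1$.
\item For the Rips filtration of an $m$-rectifiable measure, no further assumption is needed when $d\leq2m$ (Proposition \ref{prop:rect}). This fails for some $C^\infty$ manifolds when $d=2m+1$.
\end{itemize}

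We keep two ideas from \cite{CD}: births and deaths are attached to minimal simplices, and the death simplex has a vertex outside the birth simplex. We replace the coarea formula by integration over one vertex at a time, as is customary for point configurations in fractal sets (see e.g.\ \cite{BIT,PSX}). What remains is to show that the circumradius of a simplex has an absolutely continuous law when all vertices but one are frozen. An inversion turns the circumradius into the distance from the origin to an affine flat, and successive central projections reduce the flat to a line. For measures with a tangent field, the case of a line follows from a rigidity property of circular cones. For fractal measures we use the radial projection theorems of Orponen \cite{Orp} and Ren \cite{Ren} and an oscillatory integral estimate.

For edges, the fractal statement that we need is the pinned distance theorem of Peres and Schlag \cite{PS}. The Rips part of Theorem \ref{thm:dim} is thus a direct consequence of their result and of the criterion. The closest work on circumradii that we know of is by Liu \cite{Liu}, who studies the radii of the spheres determined by a set of dimension larger than $d-1$, and how often a given radius can repeat.

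Section \ref{sec:preli} collects the measure-theoretic tools, and Section \ref{sec:statements} contains the statements. The criterion is proved in Section \ref{sec:general}. Section \ref{sec:flat}, on random flats, is the core of the paper, and the results on the two filtrations are derived from it in Section \ref{sec:proofs}. Section \ref{sec:examples} gives the examples showing optimality. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:preli}

Measures on $\R^N$ are finite and Borel, and $f_\#\nu$ is the image of $\nu$ under $f$. A measure \emph{charges} a set if it gives it positive mass. Hyperplanes are affine unless they are called linear. Spheres have codimension one and positive radius. A measure on $\R$ is \emph{a.c.} if it is absolutely continuous with respect to the Lebesgue measure. In a measurable family of measures on $\R$, the a.c.\ ones form a measurable set of parameters (test the $\varepsilon$--$\delta$ condition on finite unions of rational intervals), so Fubini's theorem applies to this property.

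\subsection{Measures with a tangent field}

\begin{definition}
A \emph{tangent field} of a measure $\nu$ on $\R^N$ is a measure $\hat\nu$ on $\R^N\times(\R^N\setminus\{0\})$, with first marginal $\nu$, such that for every $C^1$ function $f$ on an open set $U$ and every Lebesgue-null Borel set $A\subset\R$,
\begin{equation}\label{eq:T}
\hat\nu\{(y,v):\ y\in U,\ f(y)\in A,\ \nabla f(y)\cdot v\neq0\}=0.
\end{equation}
\end{definition}

Call $\nu$ \emph{$m$-rectifiable} if it is absolutely continuous with respect to the $m$-dimensional Hausdorff measure on a countable union of $m$-dimensional $C^1$ submanifolds. If $m\geq1$, such a measure has a tangent field. Indeed, let $v$ be any measurable non-zero tangent vector at $y$. Where $\nabla f\cdot v\neq0$, the restriction of $f$ to the submanifold is a submersion, and \eqref{eq:T} follows.

Condition \eqref{eq:T} is preserved under mixtures and under multiplication by a density. So it also covers superpositions of length measures on $C^1$ curves, as studied in \cite{AM}. An example is the product of a Cantor measure with the uniform measure on an interval.

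The chain rule gives the following invariance. Let $F$ be a $C^1$ map on an open set of full $\nu$-measure, with $DF(y)v\neq0$ for $\hat\nu$-a.e.\ $(y,v)$. Then the image of $\hat\nu$ under $(y,v)\mapsto(F(y),DF(y)v)$ is a tangent field of $F_\#\nu$.

\subsection{Background on dimension and projections}

\begin{definition}
A measure is \emph{$\alpha$-diffuse} if it charges no Borel set of Hausdorff dimension at most $\alpha$. It is \emph{$\beta$-Frostman} if it has compact support and gives mass at most $Cr^\beta$ to every ball of radius $r$, for some constant $C$.
\end{definition}

A measure is $\alpha$-diffuse if and only if it is a countable sum of Frostman measures with exponents larger than $\alpha$. This follows from the mass distribution principle and from the fact that the points of lower local dimension at most $\alpha$ form a set of dimension at most $\alpha$ \cite[Chapter 10]{Fal97}.

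Let $N\geq2$ and write $\pi_x(y)=(y-x)/|y-x|$ for the radial projection from $x\in\R^N$.

\begin{theorem}[Orponen {\cite[Theorem 1.11]{Orp}}]\label{thm:orp}
Let $\nu$ be compactly supported, with $\iint|y-y'|^{-\beta}d\nu\, d\nu<\infty$ for some $\beta\in(N-1,N)$. The points $x$ outside the support of $\nu$ for which $(\pi_x)_\#\nu$ has no density on $S^{N-1}$ form a set of dimension at most $2(N-1)-\beta$.
\end{theorem}

Apply this to the restrictions to closed rational balls of the Frostman pieces of an $(N-1)$-diffuse measure $\nu$. The exceptional sets have dimension less than $N-1$, so they are $\nu$-null. Hence
\begin{equation}\label{eq:orp}
\nu\text{ is $(N-1)$-diffuse}\ \Longrightarrow\ (\pi_x)_\#\nu\text{ has a density on $S^{N-1}$ for $\nu$-a.e.\ }x.
\end{equation}

The next two lemmas are proved in the Appendix. The first one is deduced from a theorem in Ren's preprint \cite{Ren}, and is used only for Theorem \ref{thm:dim}(iii). The second one is a variant of known estimates \cite{PS,EIT}.

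\begin{lemma}\label{lem:ren}
Let $0\leq\alpha<N-1$. If $\nu$ is $\alpha$-diffuse and charges no hyperplane, then $(\pi_x)_\#\nu$ is $\alpha$-diffuse for $\nu$-a.e.\ $x$.
\end{lemma}

\begin{lemma}\label{lem:osc}
Let $\Phi$ be a real $C^\infty$ function on an open set $\Omega\subset\R^N\times\R^N$ of full $\nu\otimes\nu$-measure. Assume that the matrix $(\partial_{x_i}\partial_{y_j}\Phi)$ has rank at least $\rho$ on $\Omega$, and that $\nu$ is $\bigl(N-\frac{\rho-1}{2}\bigr)$-diffuse. Then $\Phi(x,\cdot)_\#\nu$ is a.c.\ for $\nu$-a.e.\ $x$.
\end{lemma}

\section{Densities of expected persistence diagrams}\label{sec:statements}

Let $(S,\mu)$ be a $\sigma$-finite measure space. Throughout the paper, $n\geq1$ is fixed and \emph{$\X$ is a random element of $S^n$ with a density with respect to $\mu^{\otimes n}$}. Its coordinates need not be independent. Only the null sets of $\mu$ matter, so we may take $\mu$ finite.

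Let $\FF_n$ be the set of non-empty subsets of $\{1,\dots,n\}$, and put $x(J)=(x_j)_{j\in J}$. We consider measurable functions $\varphi[J]:S^n\to\R$, $J\in\FF_n$, and keep two of the five assumptions of \cite{CD}, with their labels:
\begin{enumerate}
\item[(K1)] $\varphi[J](x)$ is a function of $x(J)$;
\item[(K3)] $\varphi[J]\leq\varphi[J']$ whenever $J\subset J'$.
\end{enumerate}
The filtration is $\KK(x,r)=\{J:\varphi[J](x)\leq r\}$, and homology is taken over a fixed field.

\begin{definition}
The simplex $J$ is \emph{essential} at $x$ if $\varphi[I](x)<\varphi[J](x)$ for every non-empty $I\subsetneq J$. The set of such $x$ is denoted by $\Ess(J)$.

Let $G\subset S^n$ be a measurable set defined by a condition on $x(J)$. We say that $\varphi[J]$ is \emph{spread on $G$} if, for every $j\in J$ and almost every $(x_i)_{i\neq j}$, the map $x_j\mapsto\varphi[J](x)$ sends the restriction of $\mu$ to $\{x_j:x\in G\}$ to an a.c.\ measure.
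\end{definition}

\begin{theorem}\label{thm:general}
Assume (K1) and (K3), and let $s\geq0$.
\begin{enumerate}
\item[(i)] If $\varphi[J]$ is spread on $\Ess(J)$ whenever $|J|\leq s+2$, then $E[D_s[\KK(\X)]]$ has a density on $\Delta$.
\item[(ii)] Suppose that $\varphi$ is zero on vertices and a.e.\ positive on edges, and that $\varphi[J]$ is spread on $\Ess(J)$ whenever $2\leq|J|\leq s+2$. Then $E[D_s[\KK(\X)]]$ has a density on $\Delta$ if $s\geq1$, and on the half-line $\{0\}\times(0,\infty)$ if $s=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:diff}
Let $S$ be a $C^1$ submanifold, possibly with boundary, and let $\mu$ be its volume. Suppose that for every $j\in J$ and a.e.\ $x\in\Ess(J)$, the map $x_j\mapsto\varphi[J](x)$ has a non-zero differential at $x_j$. Then $\varphi[J]$ is spread on $\Ess(J)$. In particular, Theorem \ref{thm:general} contains Theorems 3.1 and 3.3 of \cite{CD}.
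\end{corollary}

Now let $S=\R^d$ with $d\geq2$. In the Rips filtration $\varphi[J](x)$ is the diameter of $x(J)$. In the \v Cech filtration it is the radius of the smallest closed ball containing $x(J)$. In degree $0$, ``density'' refers to the half-line of Theorem \ref{thm:general}(ii).

A sphere $\Sigma$ is \emph{critical} for $x$ if the open ball that it bounds contains no point of $x$, and its center is interior to the convex hull of the points of $x$ lying on $\Sigma$. Two distinct spheres meet inside a hyperplane. So a measure that charges no hyperplane charges at most countably many spheres.

\begin{theorem}\label{thm:tangent}
Assume that $\mu$ has a tangent field and charges no hyperplane.
\begin{enumerate}
\item[(i)] The expected Rips diagram has a density in every degree. The expected \v Cech diagram has a density in every degree $s\neq d-1$.
\item[(ii)] Let $\mathcal R$ be the set of radii of the spheres charged by $\mu$. The singular part of the expected \v Cech diagram of degree $d-1$ is its restriction to the lines $\{r_2\in\mathcal R\}$, and has total mass
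\begin{equation}\label{eq:mass}
\sum_{\Sigma:\ \mu(\Sigma)>0}P(\Sigma\text{ is critical for }\X).
\end{equation}
In particular, this diagram has a density if and only if the sum \eqref{eq:mass} vanishes.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mu$ be the volume of a connected analytic submanifold $M$ of positive dimension, and take for $\R^d$ the affine hull of $M$. Then $\mu$ charges no hyperplane, and it charges a sphere only if this sphere contains $M$. Theorem \ref{thm:tangent} therefore settles the question for the two filtrations on every such manifold. It applies equally to the boundary of any strictly convex body, however irregular.
\end{remark}

The next theorem covers measures with no tangent field.

\begin{theorem}\label{thm:dim}
\leavevmode
\begin{enumerate}
\item[(i)] If $\mu$ is $\frac{d+1}2$-diffuse, the expected Rips diagram has a density in every degree.
\item[(ii)] If $d\geq3$ and $\mu$ is $(d-1)$-diffuse, or if $d=2$ and $\mu$ is $\frac32$-diffuse, the expected \v Cech diagram has a density in every degree.
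\item[(iii)] Assume that $\mu$ charges no hyperplane and no sphere. If $\mu$ is $(\frac d2+1)$-diffuse, the expected \v Cech diagram has a density in every degree. In a given degree $2\leq s\leq d-1$, it is enough that $\mu$ be $\alpha$-diffuse with
\[
\alpha=\min\Bigl\{d-s+1,\ \frac{d-s}2+2\Bigr\}.
\]
\end{enumerate}
\end{theorem}

In small codimension, the assumption on hyperplanes can be removed for the Rips filtration. This covers, for example, polyhedral surfaces in $\R^3$.

\begin{proposition}\label{prop:rect}
If $\mu$ is $m$-rectifiable and $d\leq2m$, the expected Rips diagram has a density in every degree.
\end{proposition}

\begin{remark}
All the existence statements extend to clouds of random finite size, if their assumptions hold conditionally on the size. Indeed, a countable sum of measures with densities has a density, with values in $[0,\infty]$. No moment condition is needed for this.
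\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

The standard pairing of simplices shows that each point of $D_s[\KK(x)]$ equals $(\varphi[I'](x),\varphi[J'](x))$ with $|I'|=s+1$ and $|J'|=s+2$. The pairs depend only on the way the values $\varphi[J](x)$ are ordered, so the diagram is measurable in $x$. Replacing $I'$ and $J'$ by minimal faces with the same values gives the following.

\begin{lemma}\label{lem:pairs}
Each point of $D_s[\KK(x)]$ equals $(\varphi[I](x),\varphi[J](x))$, where $I$ and $J$ are essential at $x$, $|I|\leq s+1$, $|J|\leq s+2$ and $J\not\subset I$.
\end{lemma}

The last property comes from (K3) and $\varphi[I](x)<\varphi[J](x)$.

\begin{lemma}\label{lem:fubini}
Assume that $J\not\subset I$, that $\varphi[I]$ is spread on $G$ and that $\varphi[J]$ is spread on $G'$. If $B\subset\R^2$ is a Lebesgue-null Borel set, then
\[
\mu^{\otimes n}\{x\in G\cap G':\ (\varphi[I](x),\varphi[J](x))\in B\}=0.
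\]
\end{lemma}

\begin{proof}
Let $B_b=\{t:(b,t)\in B\}$, and let $A$ be the set of $b$ for which $B_b$ has positive length. This is a null Borel set. Integrating first over one vertex of $I$ shows that $\{x\in G:\varphi[I](x)\in A\}$ is null.

Now pick $j\in J\setminus I$ and fix the coordinates other than $x_j$. By (K1), this fixes $b=\varphi[I](x)$. For almost every choice of these coordinates with $b\notin A$, the set $\{x_j:\ x\in G',\ \varphi[J](x)\in B_b\}$ is $\mu$-null, because $B_b$ is null. Fubini's theorem concludes.
\end{proof}

There are finitely many pairs $(I,J)$. Under the assumption of (i), the two lemmas therefore show that $D_s[\KK(\X)](B)=0$ almost surely, for each null Borel set $B$. The Radon--Nikodym theorem gives (i).

Consider (ii). If $s\geq1$, the births are almost surely positive. So $I$ and $J$ both have at least two vertices, and the same argument applies. If $s=0$, the births vanish and each death is the value of an essential edge. By Fubini's theorem, such a value almost surely avoids any given null subset of $\R$. \qed

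\begin{proof}[Proof of Corollary \ref{cor:diff}]
If a real function of one variable is differentiable at each point of a set whose image is null, then its derivative vanishes a.e.\ on this set \cite[Theorem 1]{SV}. Apply this to $f:x_j\mapsto\varphi[J](x)$ along the coordinate lines of a chart. For a null Borel set $A$, we find that $df=0$ at almost every point of $f^{-1}(A)$ where $df$ exists. This proves the first claim.

In the setting of \cite{CD}, the functions $\varphi[J]$ are analytic on an open set of full measure \cite[Lemmas 2.5 and 2.6]{CD}. Discard the boundary and cover this set by countably many products $U$ of connected charts. Let $|J|\geq2$ and $j\in J$. On each $U$, the gradient of $\varphi[J]$ in $x_j$ is either non-zero a.e.\ or identically zero. In the second case, assumption (K4) of \cite{CD} states that $\varphi[J]=\varphi[J\setminus\{j\}]$ on $U$, so $U$ does not meet $\Ess(J)$. Hence $\varphi[J]$ is spread on $\Ess(J)$.

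Under their assumption (K5), the vertex functions have a.e.\ non-zero gradient, and Theorem \ref{thm:general}(i) applies. Under (K5$'$), the vertex functions vanish and the edge functions have a.e.\ non-zero gradient. Being non-negative, the latter are a.e.\ positive, and Theorem \ref{thm:general}(ii) applies.
\end{proof}

\section{The distance from the origin to a random flat}\label{sec:flat}

For $z_1,\dots,z_l\in\R^N$, let $\delta(z_1,\dots,z_l)$ be the distance from $0$ to the affine hull $\aff(z_1,\dots,z_l)$. Put
\[
\theta(m)=\min\{m-1,\ m/2+1\}.
\]

\begin{proposition}\label{prop:flat}
Let $2\leq l\leq N$, and let $\nu$ be a measure on $\R^N$ satisfying one of the following assumptions:
\begin{enumerate}
\item[(a)] $\nu$ has a tangent field and charges no linear hyperplane;
\item[(b)] $\nu$ is $(N-1)$-diffuse;
\item[(c)] $\nu$ is $\theta(N-l+2)$-diffuse and charges no hyperplane.
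\end{enumerate}
Then, for $\nu^{\otimes(l-1)}$-a.e.\ $z=(z_1,\dots,z_{l-1})$, the map $y\mapsto\delta(z,y)$ sends the restriction of $\nu$ to
\[
\{y:\ \nu(\aff(z,y))=0\}
\]
to an a.c.\ measure.
\end{proposition}

In all three cases $\nu$ charges no linear hyperplane. Hence it charges no flat of dimension at most $N-2$, and almost every $l$-tuple is linearly independent. We first treat $l=2$ and then argue by induction.

\subsection{A lemma on circular cones}

The equations in the next lemma describe circular cones with apex $x$ and with axis through the origin.

\begin{lemma}\label{lem:cones}
Let $N\geq3$, and let $Z\subset\R^N$ be a set that is not covered by finitely many linear hyperplanes. Let $c_x>0$ for $x\in Z$. Then only finitely many $y\in\R^N$ satisfy
\begin{equation}\label{eq:cone}
\bigl(x\cdot(y-x)\bigr)^2=c_x\,(y-x)\cdot(y-x)\qquad\text{for all }x\in Z.
\end{equation}
\end{lemma}

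\begin{proof}
Extend the dot product bilinearly to $\CC^N$, and write $\|\cdot\|$ for the Hermitian norm. Taking real and imaginary parts, we see that no non-zero $u\in\CC^N$ satisfies $x\cdot u=0$ for all $x\in Z$. We also use that a polynomial which is bounded on a complex algebraic set takes finitely many values on it. Indeed, its image is finite or cofinite in $\CC$ by Chevalley's theorem.

Suppose that \eqref{eq:cone} has infinitely many real solutions. The set $V\subset\CC^N$ of complex solutions is then unbounded.

\emph{Step 1: $V$ has a single direction at infinity.} Let $u$ be a limit of $y_k/\|y_k\|$, with $y_k\in V$ and $\|y_k\|\to\infty$. Then $(x\cdot u)^2=c_x\,u\cdot u$ on $Z$, which forces $u\cdot u\neq0$. Multiply $u$ by a complex number so that $u\cdot u=1$. We obtain
\begin{equation}\label{eq:cx}
c_x=(x\cdot u)^2\qquad(x\in Z).
\end{equation}
As $c_x>0$, the number $x\cdot u$ is real for all $x\in Z$, so $u$ is real. If $\tilde u$ is another vector obtained in this way, then $(x\cdot(u-\tilde u))\,(x\cdot(u+\tilde u))=0$ on $Z$. Therefore $\tilde u=\pm u$.

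Write $x=hu+x'$ and $y=tu+y'$, with $x'\cdot u=y'\cdot u=0$. For $x\in Z$ we have $h^2=c_x\neq0$ by \eqref{eq:cx}. The terms in $(t-h)^2$ cancel in \eqref{eq:cone}, which becomes
\begin{equation}\label{eq:linear}
2h\,(t-h)\;x'\cdot(y'-x')=h^2\,(y'-x')\cdot(y'-x')-\bigl(x'\cdot(y'-x')\bigr)^2.
\end{equation}

\emph{Step 2: $y'$ is bounded on $V$.} Otherwise, take $y_k\in V$ with $\|y_k'\|\to\infty$ and $y_k'/\|y_k'\|\to w\neq0$. By Step 1, $\|y_k'\|=o(|t_k|)$. For fixed $x\in Z$, the right-hand side of \eqref{eq:linear} is $O(\|y'_k\|^2)$. Dividing by $(t_k-h)\|y_k'\|$ and passing to the limit gives $x'\cdot w=0$. Since $u\cdot w=0$, we get $x\cdot w=0$ for all $x\in Z$, which is impossible.

\emph{Step 3: conclusion.} By Step 2, $y'$ takes finitely many values on $V$. So there are two real solutions with the same $y'$ and different $t$. Subtracting their equations \eqref{eq:linear} gives $x'\cdot(y'-x')=0$, and then \eqref{eq:linear} gives $|y'-x'|^2=0$, for every $x\in Z$. Thus $Z$ lies in the line $y'+\R u$. As $N\geq3$, this line lies in a linear hyperplane, a contradiction.
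\end{proof}

\subsection{Lines under assumption (a)}

For $y\neq x$ put $g_x(y)=x\cdot\pi_x(y)$. Then
\begin{equation}\label{eq:g}
\delta(x,y)^2=|x|^2-g_x(y)^2,
\end{equation}
so it is enough to prove the statement with $g_x$ in place of $\delta(x,\cdot)$. We have $\nabla g_x(y)\cdot v=|y-x|^{-3}Q(x,y,v)$, where
\[
Q(x,y,v)=|y-x|^2\,(x\cdot v)-\bigl(x\cdot(y-x)\bigr)\bigl((y-x)\cdot v\bigr).
\]
By \eqref{eq:T} and Fubini's theorem, the case $l=2$ of (a) follows from the next lemma.

\begin{lemma}\label{lem:Q}
Under assumption (a), $Q(x,y,v)\neq0$ for $\nu\otimes\hat\nu$-a.e.\ $(x,y,v)$ such that $\nu(\aff(x,y))=0$.
\end{lemma}

\begin{proof}
If $N=2$, then $Q=\det(y,x)\det(y-x,v)$. The first factor is a.e.\ non-zero. For fixed $(y,v)$, the second one vanishes only when $x$ lies on the line $y+\R v$. Either this line is $\nu$-null, or it is charged and its points $x\neq y$ are excluded by the condition $\nu(\aff(x,y))=0$.

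Let $N\geq3$, and suppose that $\{Q=0\}$ has positive measure. We construct a curve that contradicts Lemma \ref{lem:cones}.

Call a real algebraic set \emph{minimal} for a measure if it is charged and none of its proper algebraic subsets is. A minimal set is irreducible. By the descending chain condition, every charged algebraic set contains a minimal one. Two distinct minimal sets have a null intersection, so there are at most countably many.

For $(y,v)$ in a set of positive $\hat\nu$-measure, the algebraic set $\{x:Q(x,y,v)=0\}$ is charged by $\nu$. Hence there is a single minimal set $Z$ for $\nu$ such that
\[
G=\{(y,v):\ Q(x,y,v)=0\text{ for all }x\in Z\}
\]
has positive $\hat\nu$-measure. Let $\nu_G$ be the first marginal of the restriction of $\hat\nu$ to $G$. Let $Y$ be minimal for $\nu_G$, and let $f_1,\dots,f_q$ generate the ideal of the polynomials vanishing on $Y$. For $y\in Y$ put
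\[
L_y=\{v\in\R^N:\ \nabla f_i(y)\cdot v=0\text{ for all }i,\quad Q(x,y,v)=0\text{ for all }x\in Z\}.
\]
Applying \eqref{eq:T} to each $f_i$ with $A=\{0\}$ shows that $v\in L_y$ for $\hat\nu$-a.e.\ $(y,v)\in G$ with $y\in Y$. So $L_y\neq\{0\}$ for $\nu_G$-a.e.\ $y\in Y$.

The polynomials $Q(x,\cdot,\cdot)$ span a finite-dimensional space. Thus $L_y$ is the kernel of a finite matrix with entries polynomial in $y$. The points of $Y$ where its rank is not maximal form a proper algebraic subset of $Y$. So do the singular points of $Y$, and near any other point $Y$ is an analytic manifold with tangent spaces $\bigcap_i\ker df_i$ \cite[Section 3.3]{BCR}. By minimality, these two subsets are $\nu_G$-null. Hence there is a point of $Y$ near which $y\mapsto L_y$ is an analytic subbundle of $TY$ of positive rank. Integrating a non-vanishing analytic section, we get a non-constant analytic curve $\gamma$, defined on an interval, with
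\[
Q(x,\gamma,\gamma')=0\qquad\text{for all }x\in Z.
\]

For $x\in Z$, the function $g_x\circ\gamma$ is therefore constant on any subinterval on which $\gamma\neq x$. Choose one, and let $c_x\geq0$ be the square of the constant. By analyticity, $(x\cdot(\gamma-x))^2=c_x|\gamma-x|^2$ along the whole curve. If $c_x=0$, then $x$ is orthogonal to every chord of $\gamma$, so these $x$ lie in one linear hyperplane. Since $\nu(Z)>0$, the set $\{x\in Z:c_x>0\}$ is not covered by finitely many linear hyperplanes. All the points of $\gamma$ solve \eqref{eq:cone} for this set, contradicting Lemma \ref{lem:cones}.
\end{proof}

\subsection{Lines under assumptions (b) and (c)}

Under (b), the measure $(\pi_x)_\#\nu$ has a density on $S^{N-1}$ for a.e.\ $x$, by \eqref{eq:orp}. A non-zero linear form sends such a measure to an a.c.\ one. So $(g_x)_\#\nu$ is a.c., and \eqref{eq:g} concludes.

Under (c) with $l=2$, either $\theta(N)=N-1$ and (b) holds, or $\nu$ is $(N/2+1)$-diffuse. In the second case consider, for $x\neq y$,
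\[
\Phi(x,y)=\tfrac12\delta(x,y)^2=\tfrac12\min_{t\in\R}|(1-t)x+ty|^2.
\]
Let $t=x\cdot(x-y)/|x-y|^2$ be the minimizer and $p=(1-t)x+ty$. Then $\nabla_x\Phi=(1-t)p$, and
\[
D_y\nabla_x\Phi=t(1-t)\,\mathrm{Id}+\bigl((1-t)(y-x)-p\bigr)\otimes\nabla_yt.
\]
This matrix has rank at least $N-1$ when $t\notin\{0,1\}$. For fixed $x\neq0$, the equation $t=0$ confines $y$ to a hyperplane, and the case $t=1$ is symmetric. So Lemma \ref{lem:osc} applies with $\rho=N-1$, for which $N-\frac{\rho-1}2=\frac N2+1$.

\subsection{The induction}

Let $l\geq3$, so that $N\geq3$. For $a\neq0$, let $H_a=\{y:a\cdot y=|a|^2\}$. The central projection from $a$ onto the linear hyperplane $a^\perp\simeq\R^{N-1}$ is
\[
P_a(y)=a+\frac{|a|^2}{|a|^2-a\cdot y}\,(y-a),\qquad y\notin H_a.
\]
Two distinct hyperplanes have a $\nu$-null intersection, so at most countably many are charged. The map $a\mapsto H_a$ is injective and $\nu$ has no atoms. Hence $\nu(H_a)=0$ for a.e.\ $a$, and we can set $\nu_a=(P_a)_\#\nu$.

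We claim that, for a.e.\ $a$, the measure $\nu_a$ satisfies the same assumption as $\nu$, with $(N-1,l-1)$ in place of $(N,l)$. The preimage under $P_a$ of a hyperplane of $a^\perp$ lies in a hyperplane, which is linear if the first one is. This takes care of the conditions on hyperplanes. The remaining conditions are checked as follows.
\begin{enumerate}
\item[(a)] We have $DP_a(y)v=0$ only if $a\in y+\R v$, and lines are $\nu$-null. By Fubini's theorem, for a.e.\ $a$ the vector $DP_a(y)v$ is $\hat\nu$-a.e.\ non-zero. So $\nu_a$ has a tangent field.
\item[(b)] The set $P_a^{-1}(A)$ is contained in a locally Lipschitz image of $A\times\R$, so its dimension is at most $\dim A+1$. Hence $\nu_a$ is $(N-2)$-diffuse.
\item[(c)] The exponent $\theta(N-l+2)$ is unchanged, and it is at most $N-2$. The map $P_a$ is $\pi_a$ followed by a local diffeomorphism, so Lemma \ref{lem:ren} applies.
\end{enumerate}

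Fix such a point $a=z_1$. Take $z_2,\dots,z_{l-1},y$ outside $H_a$, with $a,z_2,\dots,z_{l-1},y$ linearly independent. Put $F=\aff(z,y)$ and $F'=\aff(P_az_2,\dots,P_az_{l-1},P_ay)$. Then $F$ is the affine hull of $a$ and $F'$, and $P_a^{-1}(F')=F\setminus H_a$. In particular $\nu(F)=\nu_a(F')$. With $\delta'=\dist(0,F')$, the inclusion $F'\subset a^\perp$ gives
\[
\dist(0,F)^2=\min_{t\in\R}\bigl(t^2|a|^2+(1-t)^2\delta'^2\bigr)=\frac{|a|^2\delta'^2}{|a|^2+\delta'^2}.
\]
Thus $\delta(z,y)$ is the image of $\delta'$ under a diffeomorphism $(0,\infty)\to(0,|a|)$. The induction hypothesis for $\nu_a$ completes the proof of Proposition \ref{prop:flat}. \qed

\section{Proofs of Theorems \ref{thm:tangent} and \ref{thm:dim}}\label{sec:proofs}

In this section $\mu$ has no atoms. So, for both filtrations, $\varphi$ vanishes on vertices and is a.e.\ positive on edges.

\subsection{Edges and the Rips filtration}

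For both filtrations, the edge functions are spread on the whole space as soon as
\begin{equation}\label{eq:pinned}
\text{the image of $\mu$ under $y\mapsto|y-x|^2$ is a.c.\ for $\mu$-a.e.\ }x.
\end{equation}
An essential Rips simplex has at most two vertices. So \eqref{eq:pinned} and Theorem \ref{thm:general}(ii) give a density for the Rips filtration in every degree. We check \eqref{eq:pinned} in our three settings.

Under the assumptions of Theorem \ref{thm:tangent}, for fixed $(y,v)$ the equation $(y-x)\cdot v=0$ confines $x$ to a hyperplane. So for a.e.\ $x$ we have $(y-x)\cdot v\neq0$ for $\hat\mu$-a.e.\ $(y,v)$, and \eqref{eq:T} gives \eqref{eq:pinned}.

If $\mu$ is $\frac{d+1}2$-diffuse, apply Lemma \ref{lem:osc} to $\Phi(x,y)=|x-y|^2$, with $\rho=d$. This case is due to Peres and Schlag \cite{PS}. It proves Theorem \ref{thm:dim}(i).

Finally let $\mu$ be $m$-rectifiable with $d\leq 2m$, carried by submanifolds $M_1,M_2,\dots$. For $y\in M_i$ put $A_y=y+(T_yM_i)^\perp$. The restriction of $|\cdot-x|^2$ to $M_i$ is a submersion at $y$ unless $x\in A_y$. So it suffices to show that $\mu(A_y)=0$ for a.e.\ $y\in M_i$. This is clear if $d<2m$, as $\dim A_y<m$. If $d=2m$, only countably many $m$-planes $A$ are charged. If $A_y=A$, then $M_i$ meets $A$ transversally at $y$, so $y$ is isolated in $M_i\cap A$. Only countably many $y$ are therefore exceptional. This proves Proposition \ref{prop:rect}.

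\subsection{Essential \v Cech simplices}

The smallest ball containing $x(J)$ is unique. It is the ball containing $x(J)$ whose center lies in the convex hull of the points of $x(J)$ on its boundary. Let $J$ be essential, with $|J|\geq2$. By Carath\'eodory's theorem, the points $x(J)$ are affinely independent, they all lie on the boundary, and the center is in the relative interior of their convex hull. So $|J|\leq d+1$, and $\varphi[J](x)$ is the circumradius of $x(J)$.

For $|J|=d+1$, let $\Ess^*(J)$ be the set of $x\in\Ess(J)$ such that the sphere through $x(J)$ is not charged by $\mu$. For $|J|\leq d$, put $\Ess^*(J)=\Ess(J)$.

\begin{lemma}\label{lem:cech}
Let $3\leq|J|\leq d+1$. Assume that $\mu$ charges no hyperplane, and that it has a tangent field, or is $(d-1)$-diffuse, or is $\theta(d-|J|+3)$-diffuse. Then $\varphi[J]$ is spread on $\Ess^*(J)$.
\end{lemma}

\begin{proof}
Let $l=|J|-1$, and denote the vertices by $a,w_1,\dots,w_l$, where $w_l$ is the one that varies. Fix $a$ and translate so that $a=0$. Let $\iota(w)=w/|w|^2$ and $\nu=\iota_\#\mu$. The inversion $\iota$ is a diffeomorphism of $\R^d\setminus\{0\}$, so it preserves diffuseness and the existence of a tangent field. It fixes linear hyperplanes and exchanges the other hyperplanes with the spheres through $0$.

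The circumcenter $c$ of an affinely independent family $0,w_1,\dots,w_l$ is the vector of $W=\operatorname{span}(w_1,\dots,w_l)$ such that $2c\cdot w_i=|w_i|^2$, that is, $2c\cdot\iota(w_i)=1$, for all $i$. Hence
\[
\aff(\iota w_1,\dots,\iota w_l)=\{z\in W:\ 2c\cdot z=1\},\qquad |c|=\frac1{2\,\delta(\iota w_1,\dots,\iota w_l)}.
\]
If $l<d$, this flat lies in a linear hyperplane and is $\nu$-null. If $l=d$, its $\nu$-mass is the $\mu$-mass of the circumsphere. It therefore suffices to apply Proposition \ref{prop:flat} to $\nu$, with $N=d$.

In the first two cases, $\nu$ satisfies (a) and (b) respectively. In the third case, the lemma is stated and used under the additional assumption of Theorem \ref{thm:dim}(iii) that \emph{$\mu$ charges no sphere}. Then $\nu$ charges no hyperplane and satisfies (c).
\end{proof}

To count births and deaths, we group the simplices by smallest enclosing ball, as Bauer and Edelsbrunner do in \cite{BE}. Fix $x$ and $r>0$, and write $K_r=\KK(x,r)$ and $K_{<r}=\bigcup_{t<r}\KK(x,t)$. The relative chain complex of $(K_r,K_{<r})$ is generated by the simplices of value $r$. By uniqueness, a face with the same value has the same ball. Hence
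\begin{equation}\label{eq:split}
C_*(K_r,K_{<r})=\bigoplus_B C^B_*,
\end{equation}
where $B$ runs over the balls of radius $r$ that are the smallest enclosing ball of some simplex. For such a ball, with center $c$, let $P$ be the set of indices of the points on its boundary, and $O$ that of the points in its interior.

\begin{lemma}\label{lem:morse}
\leavevmode
\begin{enumerate}
\item[(i)] If $O\neq\emptyset$, then $C_*^B$ is acyclic.
\item[(ii)] If $O=\emptyset$ and $P$ is essential, then $C_*^B$ has a single generator, in degree $|P|-1$.
\item[(iii)] If $O=\emptyset$ and $c$ is interior to $\conv x(P)$, then the homology of $C^B_*$ has dimension one and is concentrated in degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $C_*^B$ are the sets $J_1\cup J_2$ with $J_1\subset P$, $c\in\conv x(J_1)$ and $J_2\subset O$. In case (i), adding a fixed vertex of $O$ is a contracting homotopy. In case (ii), the only generator is $P$.

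In case (iii), $C_*^B$ is the chain complex of the full simplex on $P$ relative to $L=\{J\subset P:c\notin\conv x(J)\}$. By separation, $L$ is the nerve of the open hemispheres $\{u\in S^{d-1}:u\cdot(x_j-c)>0\}$, $j\in P$. They cover $S^{d-1}$ because $c$ is interior, and their non-empty intersections are contractible. So $L$ is homotopy equivalent to $S^{d-1}$, and the claim follows.
\end{proof}

By the nerve theorem, $K_r$ is homotopy equivalent to a finite union of balls of $\R^d$. So $H_s(K_r)=0$ for $s\geq d$, and the \v Cech diagrams of these degrees are empty.

\subsection{End of the proof of Theorem \ref{thm:tangent}}

By \eqref{eq:pinned} and Lemma \ref{lem:cech}, $\varphi[J]$ is spread on $\Ess^*(J)$ for $2\leq|J|\leq d+1$. If $s\leq d-2$, only simplices with at most $d$ vertices are involved, and Theorem \ref{thm:general}(ii) applies. This completes (i).

Let $s=d-1$. Write a point of the diagram as in Lemma \ref{lem:pairs}. Almost surely $2\leq|I|\leq d$, so $\X\in\Ess^*(I)$. If the death is not in $\mathcal R$, then also $\X\in\Ess^*(J)$. By Lemma \ref{lem:fubini}, the expected diagram is absolutely continuous outside $\{r_2\in\mathcal R\}$. This set is Lebesgue-null, so the restriction to it is the singular part.

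It remains to compute its mass. Since $\mathcal R$ is countable, almost surely no $J$ with $\X\in\Ess^*(J)$ has its value in $\mathcal R$. Work on this event and let $r\in\mathcal R$. Each ball $B$ in \eqref{eq:split} is the smallest ball of an essential simplex, which must have $d+1$ vertices and a charged circumsphere. So $\partial B$ is charged, and $c$ is interior to $\conv x(P)$. Conversely, every critical sphere of radius $r$ bounds one of the balls in \eqref{eq:split}.

By Lemma \ref{lem:morse}(i) and (iii), $\dim H_d(K_r,K_{<r})$ is therefore the number of charged critical spheres of radius $r$. The exact sequence
\[
0=H_d(K_r)\to H_d(K_r,K_{<r})\to H_{d-1}(K_{<r})\to H_{d-1}(K_r)
\]
shows that it is also the number of points of $D_{d-1}[\KK(\X)]$ with death $r$. Summing over $r\in\mathcal R$ and taking expectations gives \eqref{eq:mass}. \qed

\subsection{End of the proof of Theorem \ref{thm:dim}}

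In (ii) and (iii), $\mu$ charges no hyperplane and no sphere, so $\Ess^*(J)=\Ess(J)$.

In (ii), $\mu$ is both $\frac{d+1}2$-diffuse and $(d-1)$-diffuse. In the first statement of (iii), it is $\frac{d+1}2$-diffuse, and it is $\theta(d-|J|+3)$-diffuse for all $|J|\geq3$. In both cases, \eqref{eq:pinned}, Lemma \ref{lem:cech} and Theorem \ref{thm:general}(ii) give the result.

For the last statement, note that $\alpha=\theta(d-s+2)$. As no sphere is charged, almost surely the boundary of the smallest ball of a simplex contains no sample point with index outside this simplex. So $P$ is essential for every ball in \eqref{eq:split}. A birth in degree $s$ at time $r$ requires $H_s(K_r,K_{<r})\neq0$, and a death requires $H_{s+1}(K_r,K_{<r})\neq0$. By Lemma \ref{lem:morse}(i) and (ii), we may thus take $|I|=s+1$ and $|J|=s+2$ in Lemma \ref{lem:pairs}. Since $\theta$ is increasing, Lemma \ref{lem:cech} applies to both sizes, and Lemma \ref{lem:fubini} concludes. \qed

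\section{Examples}\label{sec:examples}

In these examples the points are independent with law $\mu$.

\subsection{The round sphere}

Let $\mu$ be uniform on $S^{d-1}$ and $n\geq d+1$. By Theorem \ref{thm:tangent}, the singular part of the expected \v Cech diagram of degree $d-1$ has mass equal to the probability that the origin is interior to the convex hull of the sample. This is positive. Since $\mu$ is $\alpha$-diffuse for every $\alpha<d-1$, the exponent $d-1$ in Theorem \ref{thm:dim}(ii) is optimal.

\subsection{A smooth manifold for which the Rips diagram has no density}

The following example is in the spirit of Lenz's construction of repeated distances. Let $m\geq1$ and write $\R^{2m+1}=\R^m\times\R^{m+1}$. In a coordinate plane of the second factor, take
\[
a_1=(0,0),\quad a_2=(6,8),\quad a_3=(11,0),\quad a_4=(6,-8).
\]
This quadrilateral has sides $10,\sqrt{89},\sqrt{89},10$ and diagonals $11$ and $16$. Let $U_1$ be a small disc around $a_1$ in $\R^m\times\{0\}$. For $i\geq2$, let $U_i$ be a small disc around $a_i$ in the sphere of $\{0\}\times\R^{m+1}$ with center $0$ and radius $|a_i|$. By the relative form of Whitney's embedding theorem, the four discs lie in a $C^\infty$ embedded $m$-sphere $M\subset\R^{2m+1}$.

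Let $\mu$ be uniform on $M$ and $n=4$. With positive probability, $x_i\in U_i$ for all $i$. The Rips diagram of degree $1$ is then the single point
\[
\Bigl(\sqrt{100+|x_1|^2},\ \sqrt{121+|x_1|^2}\Bigr).
\]
So the expected diagram charges the hyperbola $r_2^2-r_1^2=21$. The bound $d\leq2m$ in Proposition \ref{prop:rect} is therefore optimal. Moreover, the assumption on hyperplanes cannot be removed from Theorem \ref{thm:tangent}, even for a smooth closed curve in $\R^3$.

\subsection{Fractal measures in general position}

We adapt Falconer's lattice example \cite{Fal85}. Let $0\leq\alpha<d/2$ and choose $\alpha/d<\beta<1/2$. If the integers $q_i$ increase fast enough, the set
\[
F=\bigcap_i\bigl\{t\in[0,1]:\ \dist(t,q_i^{-1}\mathbb Z)\leq q_i^{-1/\beta}\bigr\}
\]
has dimension $\beta$. Let $\sigma$ be a Frostman probability measure on $F$ with exponent larger than $\alpha/d$. Let $\mu$ be a convex combination, with positive weights, of all the rational translates of $\sigma^{\otimes d}$. Then $\mu$ is $\alpha$-diffuse and has full support. It charges no hyperplane and no sphere, since a product of atomless measures vanishes on the zero set of any non-zero polynomial.

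The squared distances between two given rational translates of $F^d$ lie within $O(q_i^{-1/\beta})$ of a set with $O(q_i^2)$ elements, for every $i$. They thus form a null set. In degree $1$, births are edge lengths for the Rips filtration and half edge lengths for the \v Cech filtration. So both expected diagrams are carried by a null set. For $n=4$ they are not zero, because the sample is close to the vertices of a square with positive probability. Hence the exponents $\frac{d+1}2$ and $\frac d2+1$ in Theorem \ref{thm:dim} cannot be lowered below $\frac d2$.

\section{Conclusion and further works}

The existence of a density for the expected \v Cech and Rips diagrams does not rest on the regularity of the sampling space. For measures with a tangent field that charge no hyperplane, round spheres are the only obstruction. For general measures a large enough dimension suffices, and for the \v Cech filtration with $d\geq3$ the critical value is exactly $d-1$.

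We have not determined the other critical values. For the Rips filtration, and for the planar \v Cech filtration, the value lies between $\frac d2$ and $\frac{d+1}2$. Any improvement of the exponent in \eqref{eq:pinned} would carry over to these two cases. Better exponents are known for the positivity of the length of pinned distance sets \cite{GIOW}, and proofs of Falconer's distance conjecture have recently been announced \cite{OAI,BIY}. As stated, these results do not give the absolute continuity of the whole pinned measure, which is what \eqref{eq:pinned} requires. Finally, our results concern existence only. It would be useful to know when the densities obtained here are bounded and H\"older continuous, as the estimation rates of \cite{WKR} rely on such properties.

\appendix

\section{Proof of Lemma \ref{lem:ren}}

We use the following special case of \cite[Theorem 1.13]{Ren}. Here $B_x=\{y:(x,y)\in B\}$.

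\begin{theorem}[Ren]\label{thm:ren}
Let $k\in\{1,\dots,N-1\}$ and $k-1<\sigma<\beta\leq k$. Let $\nu_1,\nu_2$ be $\beta$-Frostman measures on $\R^N$, with disjoint supports, that charge no $k$-dimensional flat. For every $\varepsilon>0$ there are a set $B$ with $\nu_1\otimes\nu_2(B)\leq\varepsilon$ and a constant $C$ such that $\nu_2(T\setminus B_x)\leq Cr^\sigma$, for every $x$ in the support of $\nu_1$ and every tube $T$ of radius $r$ through $x$.
\end{theorem}

Ren's statement is normalized to separated measures in the unit ball, to which one reduces by localizing and rescaling. It gives $\nu_1\otimes\nu_2(B)\lesssim K^{-\eta}$ for some $\eta>0$, for any large $K$ and any $r_0\leq1$, with $C$ depending on $K$ and $r_0$. It also removes the pairs lying in an $r_0$-neighborhood of a $k$-flat, when this neighborhood has mass at least $K^{-1}$. If no $k$-flat is charged, compactness shows that there is no such neighborhood once $r_0$ is small enough in terms of $K$. This gives the form above.

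Write $\nu$ as a countable sum of Frostman measures with exponents larger than $\alpha$. Let $\nu_1,\nu_2$ be restrictions of two of them (possibly the same) to disjoint closed rational balls. Since $\nu$ has no atoms and there are countably many choices, it suffices to show that $(\pi_x)_\#\nu_2$ is $\alpha$-diffuse for $\nu_1$-a.e.\ $x$.

Take $k=\lfloor\alpha\rfloor+1\leq N-1$, and $\alpha<\sigma<\beta\leq k$ such that both measures are $\beta$-Frostman. Let $B^{(i)}$ be given by Theorem \ref{thm:ren} for $\varepsilon=2^{-i}$. For $\nu_1$-a.e.\ $x$, we have $\nu_2(B_x^{(i)})\to0$. The image under $\pi_x$ of the restriction of $\nu_2$ to the complement of $B^{(i)}_x$ is $\sigma$-Frostman. So if $\dim A\leq\alpha$, then $\nu_2(\pi_x^{-1}(A))\leq\nu_2(B_x^{(i)})$ for all $i$, and this mass is zero. \qed

\section{Proof of Lemma \ref{lem:osc}}

Decompose $\nu$ into Frostman measures and take a countable smooth partition of unity on $\Omega$. We are reduced to the following situation. The measures $\nu_1,\nu_2$ are $\beta$-Frostman with $\beta>N-\frac{\rho-1}2$. The function $a\geq0$ is smooth, with support in a small compact box on which a fixed $\rho\times\rho$ minor of $(\partial_{x_i}\partial_{y_j}\Phi)$ does not vanish. We must show that $\Phi(x,\cdot)$ sends $a(x,\cdot)\nu_2$ to an a.c.\ measure for $\nu_1$-a.e.\ $x$. The Fourier transform of this image measure is
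\[
F_\lambda(x)=\int e^{i\lambda\Phi(x,y)}a(x,y)\,d\nu_2(y).
\]

Let $\lambda\geq1$. We use two estimates. The first is H\"ormander's bound for non-degenerate phases \cite[Chapter IX, Section 1]{Stein}. Applied in the variables of the minor, with the other variables frozen and then integrated, it shows that
\[
T_\lambda f(y)=\int e^{i\lambda\Phi(x,y)}b(x,y)f(x)\,dx
\quad\text{satisfies}\quad
\|T_\lambda f\|_2^2\leq C\lambda^{-\rho}\|f\|_2^2.
\]
The constant is uniform over amplitudes $b$ supported in the box and bounded in $C^\infty$. The second estimate is
\begin{equation}\label{eq:sob}
\int|g|^2\,d\nu_i\leq C\lambda^{N-\beta}\sum_{|\kappa|\leq N}\|\lambda^{-|\kappa|}\partial^\kappa g\|_2^2\qquad(i=1,2),
\end{equation}
for smooth $g$. It follows by summing the Sobolev inequality over a grid of cubes of side $1/\lambda$, each of which has mass $O(\lambda^{-\beta})$.

The operator $\lambda^{-|\kappa|}\partial^\kappa$, in $x$ or in $y$, turns $e^{i\lambda\Phi}b$ into a kernel of the same form, with an amplitude bounded in $C^\infty$ uniformly in $\lambda$. The two estimates therefore give $\|T_\lambda f\|^2_{L^2(\nu_2)}\leq C\lambda^{N-\beta-\rho}\|f\|_2^2$. For the appropriate amplitude $b$, we have $\int f\,\lambda^{-|\kappa|}\partial^\kappa F_\lambda\,dx=\int T_\lambda f\,d\nu_2$. The Cauchy--Schwarz inequality and duality then yield
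\[
\|\lambda^{-|\kappa|}\partial^\kappa F_\lambda\|_2^2\leq C\lambda^{N-\beta-\rho}\qquad(|\kappa|\leq N).
\]
A second use of \eqref{eq:sob} gives $\int|F_\lambda|^2d\nu_1\leq C\lambda^{2(N-\beta)-\rho}$, and the exponent is less than $-1$. Since $F_\lambda$ is bounded and $F_{-\lambda}=\overline{F_\lambda}$, the function $\lambda\mapsto F_\lambda(x)$ belongs to $L^2(\R)$ for $\nu_1$-a.e.\ $x$. By Plancherel's theorem, the image measure is a.c. \qed

\end{document}
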